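\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheoremstyle{stated}{6pt}{6pt}{\itshape}{}{\bfseries}{.}{.5em}
  {(\thmnumber{#2})\ \thmname{#1}\thmnote{ {\normalfont(#3)}}}
\newtheoremstyle{upright}{6pt}{6pt}{\normalfont}{}{\bfseries}{.}{.5em}
  {(\thmnumber{#2})\ \thmname{#1}\thmnote{ {\normalfont(#3)}}}
\theoremstyle{stated}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{upright}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\mb}{\mathbf}
\newcommand{\bb}{\mathbb}
\newcommand{\m}{\mathfrak m}
\newcommand{\HP}{\bb H\Psi}
\newcommand{\FP}{\bb F\Psi}
\newcommand{\HL}{\bb H\Lambda}
\newcommand{\FL}{\bb F\Lambda}
\newcommand{\hI}{\mb h^{\mathrm I}}
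\DeclareMathOperator{\Spec}{Spec}

\title{Compressed quotients and their coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleiman and Kleppe proved, over any Noetherian base, that the locus of
recursively compressed graded quotients of permissible socle type is
covered by open subschemes of an affine space, and that the filtered
quotients form an affine-space bundle over it. Both facts are derived
here from one system of coordinates: the coefficients of the generators
of the inverse system, normalized against a fixed complement. The proof
rests on linear algebra and Nakayama's lemma. Moreover, it works over
any base, and for all compressed quotients, whether or not they are
recursively compressed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the theorem and its history, then describe the new
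proof and what it owes to earlier ones.

In 1978, Iarrobino and Emsalem \cite{IE} parameterized the Gorenstein
algebras with Hilbert vector $(1,r,r,1)$ by means of their inverse
systems. In 1984, Iarrobino \cite{Iar84} passed to the
\emph{compressed} algebras, those of greatest length for a given
permissible socle type. He proved that they exist, and found the
dimensions of the graded and the filtered families. Fr\"oberg and
Laksov \cite{FL} gave another construction, and in 2000, Boij
\cite{Boij} treated level modules.

In 2022, Kleiman and Kleppe \cite{KK} repaired two defects in
Iarrobino's account of the geometry, and extended it to the quotients of
a graded module $B$ over a graded algebra $A$ on a Noetherian scheme
$S$. Let $\mb b$ be the Hilbert function of $B$, let $\mb t$ be a
permissible socle type, and let $\mb h$ be the corresponding compressed
Hilbert function; see \eqref{se3}. Set
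\[
 \mb H:=\sum_q\mb t(q)\bigl(\mb b(q)-\mb h(q)\bigr)
 \quad\text{and}\quad
 \mb R:=\sum_q\mb t(q)\sum_{p<q}\bigl(\mb b(p)-\mb h(p)\bigr).
\]
Their main theorem is stated in four parts, (8.8), (9.3), (10.10) and
(10.12) of \cite{KK}. It says that the locus $\HL$ of ``I-compressed''
graded quotients is open among the graded quotients with Hilbert
function $\mb h$, and is covered by open subschemes of
$\bb A^{\mb H}_S$. Over it, the filtered quotients form a bundle $\FL$
with fiber $\bb A^{\mb R}$. The bundle extends over all the graded
quotients with invariants $\mb h$ and $\mb t$. Both $\HL$ and $\FL$ are
irreducible or empty if $S$ is irreducible. Finally, in the settings of
Iarrobino and of Boij, $\HL$ is nonempty, and it is the locus of
``recursively compressed'' quotients. We prove all these statements in
\eqref{main} and \eqref{rec}.

In \cite{KK}, the base and the fibers are handled separately. The base
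$\HL$ is built in a tower of Grassmannians by repeated flattening
stratification. It is described first over an integral scheme. It is
then proved smooth by the infinitesimal criterion, and its flatness
carries the description over to any $S$. The fibers are handled by a
theory of liftings, founded on Rees modules. The introduction to
\cite{KK} reports another approach to the fibers, suggested by
Jelisiejew, through the Bia{\l}ynicki-Birula decomposition \cite{JS};
it takes smoothness as an input.

Our proof treats base and fibers in one step. An inverse system $D$ is a
submodule of the dual $V$ of a truncation of $B$. Fix a graded linear
complement $W$ and suitable vectors $e_i$, with $\mb t(q)$ of them in
degree $q$. Then $D$ has unique generators of the form
\[
 f_i=e_i+w_i\quad\text{with}\quad w_i\in W
 \quad\text{and}\quad\deg w_i\le\deg e_i.
\]
The $w_i$ are subject to an open condition, but to no equation. Indeed,
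in high degree the $f_i$ have no relations to preserve, and in low
degree $D$ is all of $V$. The top coefficients of the $w_i$ are $\mb H$
in number, the others are $\mb R$ in number, and passing to the
associated graded module erases the others. Thus the tower, the
stratifications, the separate proof of smoothness and the Rees modules
all drop out.

Several ingredients are old. The use of dual generators as parameters
goes back to \cite{IE}, \cite{Iar84} and \cite{FL}. Restricting the
standard charts of a Grassmannian to a Hilbert scheme is a familiar
device; see \cite{Hai}. Lemmas \eqref{lift} and \eqref{type} are
relative forms of \cite[Prop.~3.7, Cor.~3.8]{Iar84}, which are restated
in \cite[Prop.~1.4]{ER}; compare \cite[(10.4), (10.5), (10.8)]{KK}. The
closest precedent is \cite[(10.6)]{KK}, which normalizes the lower terms
of the generators once the associated graded module is given. Our
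contribution is to choose the $e_i$ and $W$ on $S$, independently of the
graded module, and to let the top terms vary too. No result of these
papers is assumed below.

The argument gives somewhat more than \cite{KK}. The charts cover the
whole locus of graded quotients with invariants $\mb h$ and $\mb t$,
which can be larger than $\HL$ by \cite[(9.5)]{KK}. The base need not be
Noetherian. The ``integrity'' hypothesis of
\cite[(10.10), (10.12)]{KK} is never needed, and the ``stability''
hypothesis is needed only in \eqref{main}(3). We do not treat the side
results of \cite{KK} on quasi-permissible types, nor its Section~11.

One term requires care. By an \emph{affine-space bundle} we mean a map
that is, Zariski locally on its target, a projection
$U\times\bb A^{\mb R}\to U$. The proof of \cite[(10.9)]{KK} also asserts
that the transition maps are affine-linear. As there is a section, the
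bundle would then always be a vector bundle, although the introduction
to \cite{KK} asks when it is one. Example \eqref{jets} shows that, under
the hypotheses of \cite{KK}, affine-linear transition maps need not
exist.

Section~2 sets up duality and defines the loci. Section~3 proves two
lemmas on generators. Section~4 constructs the charts and deduces the
geometry. Section~5 treats existence and recursive compression.

\section{Duality}

\begin{setup}\label{se2}
Fix a nonempty scheme $S$, a graded $\mathcal O_S$-algebra
$A=\bigoplus_{p\ge0}A_p$ with $A_0=\mathcal O_S$, and a graded
$A$-module $B=\bigoplus_{p\ge0}B_p$. Assume $A_p$ and $B_p$ are locally
free of finite ranks $\mb a(p)$ and $\mb b(p)$. Fix a nonzero function
$\mb t\colon\bb Z\to\bb Z_{\ge0}$ supported on finitely many integers
$p\ge0$. Let $\bar s$ be the least of them and $s$ the greatest. Set
\[
 \m:=A_{>0},\qquad \bar B:=B/B_{>s},\qquad
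 V:=\bar B^*=\textstyle\bigoplus_{p=0}^sV_p
 \quad\text{with }V_p:=B_p^*.
\]
Let $A$ act on $V$ by $(af)(\psi):=f(a\psi)$. Thus
$A_jV_p\subset V_{p-j}$. (In \cite{KK}, the piece $V_p$ is placed in
degree $-p$.)

All our functors on $S$-schemes are defined by local conditions. So we
describe only their points on an affine $S$-scheme $\Spec K$, and we
write $A$, $B$, $V$ also for the corresponding $K$-modules.

Given a $K$-submodule $D\subset V$, set $D_{\le p}:=D\cap V_{\le p}$.
Let $G_pD$ be the projection of $D_{\le p}$ to $V_p$, and set
$GD:=\bigoplus G_pD$. If $D$ is an $A$-submodule, so is $GD$.
Cancelling leading forms, one degree at a time, yields two facts:
\begin{enumerate}
\item[(a)] If $D'\subset D$ and $GD'=GD$, then $D'=D$.
\item[(b)] If $W$ is graded and $V=GD\oplus W$, then
 $V_{\le p}=D_{\le p}\oplus W_{\le p}$ for all $p$.
\end{enumerate}
Say $D$ has \emph{Hilbert function} $\mb h$ if each $G_pD$ is a direct
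summand of $V_p$ of rank $\mb h(p)$. An \emph{inverse system} is an
$A$-submodule that has a Hilbert function.

Dually, given $I\subset\bar B$, form $GI$ from the forms of lowest
degree. Filter $C:=\bar B/I$ by the images of the $B_{\ge p}$. Its
associated graded module is $GC=\bar B/GI$. Say $C$ has \emph{Hilbert
function} $\mb h$ if each $G_pC$ is locally free of rank $\mb h(p)$.
\end{setup}

\begin{lemma}[Macaulay duality]\label{dual}
The rule $\bar B/I\mapsto I^\perp$ is a bijection from the quotient
$A$-modules with Hilbert function $\mb h$ to the inverse systems with
Hilbert function $\mb h$. It commutes with $G$, and both it and $G$
commute with base change.
\end{lemma}

\begin{proof}
Let $D$ be a $K$-submodule with Hilbert function $\mb h$, and set
$U:=GD$. Choose a graded complement $W$ of $U$, and sections of the
surjections $D_{\le p}\to U_p$. With the identity of $W$, they define a
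$K$-automorphism $u$ of $V$ such that $u-1$ lowers degrees. For any such
$u$ and any graded $U$, we have $G(uU)=U$. So $D=uU$ by \eqref{se2}(a).

Thus the $K$-submodules with Hilbert function $\mb h$ are exactly the
$uU$, where $u-1$ lowers degrees and $U$ is a graded summand with ranks
$\mb h(p)$. Likewise, the kernels $I$ are exactly the $u'J$, where
$u'-1$ raises degrees and $J$ is a graded summand with coranks
$\mb h(p)$. These descriptions persist under base change, and they
correspond, since $(uU)^\perp=(u^*)^{-1}U^\perp$. Finally, $I$ is
$A$-stable iff $I^\perp$ is.
\end{proof}

\begin{definition}[The loci]\label{loci}
Let $\FP^{\mb h}$ be the functor of inverse systems with Hilbert
function $\mb h$, and $\HP^{\mb h}$ the subfunctor of graded ones. The
latter is the closed subscheme of a product of Grassmannians where
$A_jD_p\subset D_{p-j}$ for all $j$ and $p$. By \eqref{dual}, there is a
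retraction $G\colon\FP^{\mb h}\to\HP^{\mb h}$.

Filter $D/\m D$ by the images of the $D_{\le p}$. Say $D$ has
\emph{type} $\mb t$ if the $p$th successive quotient is locally free of
rank $\mb t(p)$ for all $p$. This condition defines
$\FP^{\mb h,\mb t}\subset\FP^{\mb h}$ and
$\HP^{\mb h,\mb t}\subset\HP^{\mb h}$.

For $D$ graded, set $\Delta^mD:=A\cdot D_{\ge m}$. Call $D$
\emph{multilevel with Hilbert functions $\mb h_m$} if each $\Delta^mD$
has Hilbert function $\mb h_m$. Since $(\m D)_p=(\Delta^{p+1}D)_p$, such
a $D$ has type
\begin{equation}\label{mltype}
 p\longmapsto\mb h_p(p)-\mb h_{p+1}(p).
\end{equation}

Under \eqref{dual}, these are the definitions of socle type and of
multilevel quotient in \cite[(4.5), (4.13)]{KK}. The subschemes of the
Quot scheme studied there are defined as representing these functors.
So by Yoneda's lemma, they coincide with the schemes found below.
\end{definition}

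\section{Permissible socle types and generators}

\begin{setup}\label{se3}
Keep the notation of Section~2. Set
\[
 \mb g_m(p):=\sum_{q\ge m}\mb t(q)\,\mb a(q-p)\quad\text{and}\quad
 \hI_m(p):=\min\{\mb g_m(p),\,\mb b(p)\}.
\]
From now on, $\mb g:=\mb g_0$ and $\mb h:=\hI_0$. Call a graded inverse
system \emph{I-compressed} if it is multilevel with Hilbert functions
$\hI_m$. Let $\HL\subset\HP^{\mb h}$ be the functor of these systems,
and set $\FL:=G^{-1}\HL$.

Form a list $q_1,\dots,q_n$ in which each integer $q$ occurs $\mb t(q)$
times. A \emph{tuple} is a sequence $f=(f_1,\dots,f_n)$ with
$f_i\in V_{\le q_i}$. Let $\bar f_i$ be the component of $f_i$ in
$V_{q_i}$, and call $f$ \emph{homogeneous} if $f=\bar f$. Set
$Af:=\sum Af_i$.

Every inverse system $D$ of type $\mb t$ is locally of the form $Af$,
with $f$ homogeneous if $D$ is graded. Indeed, lift local bases of the
successive quotients of $D/\m D$. Then $D=Af+\m D$, and $\m^{s+1}D=0$.

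Grade the free module $E:=\bigoplus A\epsilon_i$ by
$E_p:=\bigoplus A_{q_i-p}\epsilon_i$, so that $E_p$ has rank $\mb g(p)$.
A tuple $f$ defines an $A$-map $\mu\colon E\to V$ by
$\epsilon_i\mapsto f_i$, and $\bar f$ defines maps
\[
 \bar\mu_{m,p}\colon\textstyle\bigoplus_{q_i\ge m}A_{q_i-p}\epsilon_i
 \longrightarrow V_p\qquad\text{and}\qquad
 \bar\mu_p:=\bar\mu_{0,p}\colon E_p\longrightarrow V_p.
\]
If $x\in E_{\le p}$, then $\mu(x)\in V_{\le p}$, and its component of
degree $p$ is $\bar\mu_p(x_p)$.

A map of vector bundles has maximal rank on an open set. That set is
everything iff the image is locally a summand whose rank is the smaller
of the two ranks. Now, $\bar\mu_{m,p}$ has source of rank $\mb g_m(p)$
and image $(\Delta^m(A\bar f))_p$. Therefore,
\begin{equation}\label{crit}
 \text{$A\bar f$ is I-compressed iff all the $\bar\mu_{m,p}$ have
 maximal rank everywhere.}
\end{equation}
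Call $f$ \emph{regular} if just the $\bar\mu_p$ have maximal rank
everywhere, that is, if $A\bar f$ has Hilbert function $\mb h$.
\end{setup}

\begin{definition}[Thresholds]\label{perm}
Call an integer $c$ a \emph{threshold} for $\mb t$ if
\begin{equation}\label{thr}
 \begin{aligned}
 &\mb g(p)\le\mb b(p) &&\text{for }p\ge c,\\
 &\mb g(p)\ge\mb b(p)\text{ and }\mb t(p)=0 &&\text{for }p<c.
 \end{aligned}
\end{equation}

Permissibility serves only to provide a threshold. To recall it from
\cite[(8.3)]{KK}, set $v_m:=\inf\{p\mid\mb b(p)>\mb g_m(p)\}$. Then
$\mb t$ is \emph{permissible} if, for some $v\ge1$,
\begin{enumerate}
\item[(a)] $\mb t(p)=0$ for $p<v-1$;
\item[(b)] $\mb b(v)>\mb g_v(v)$;
\item[(c)] $\mb t(v-1)=\max\{0,\ \mb b(v-1)-\mb g_v(v-1)\}$;
\item[(d)] $\mb b(p)>\mb g_m(p)$ whenever $v_m\le p\le s$.
\end{enumerate}
Assume so. Note $\mb g(p)=\mb g_p(p)=\mb g_{p+1}(p)+\mb t(p)$. So (c)
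gives $\mb g(v-1)\ge\mb b(v-1)$, with equality if $\mb t(v-1)\ne0$. As
$v-1\le s$ by (a), condition (d) forces $v_0\ge v$; so $v_0=v$ by (b).
Hence $\mb g(p)\ge\mb b(p)$ for $p<v$. Also $\mb g(p)\le\mb b(p)$ for
$p\ge v$, by (d) and since $\mb g(p)=0$ for $p>s$. So we get a threshold
by taking $c:=v-1$ if $\mb g(v-1)=\mb b(v-1)$, and $c:=v$ if not. This
$c$ is the number $b_1$ of \cite{KK}.

\emph{From now on, assume $\mb t$ has a threshold $c$.}
\end{definition}

\begin{lemma}\label{lift}
If $f$ is regular, then $G(Af)=A\bar f$. In particular, $Af$ has Hilbert
function $\mb h$.
\end{lemma}

\begin{proof}
Plainly $A\bar f\subset G(Af)$. Equality holds in degree $p<c$, as
$\bar\mu_p$ is then surjective. Let $p\ge c$, and suppose
$\mu(x)\in V_{\le p}$. For $d>p$, the map $\bar\mu_d$ is injective; so
the top component of $x$ cannot have degree $d$. Thus $x\in E_{\le p}$,
and the component of $\mu(x)$ of degree $p$ is
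$\bar\mu_p(x_p)\in A\bar f$.
\end{proof}

\begin{lemma}\label{type}
Let $D$ be an inverse system with Hilbert function $\mb h$.

\textup{(1)} Then $D$ has type $\mb t$ iff locally $D=Af$ for some tuple
$f$.

\textup{(2)} If $GD$ has type $\mb t$, then so does $D$. The converse
holds if $A\cdot V_{c-1}=V_{<c}$.
\end{lemma}

\begin{proof}
\textbf{For (1),} one implication is in \eqref{se3}. Suppose $D=Af$. For
$p\ge c$, the surjection $E/E_{<p}\to D/D_{<p}$ is bijective, as both
sides are locally free of rank $\sum_{q\ge p}\mb g(q)$. Hence
\begin{equation}\label{strict}
 \ker\mu\subset E_{<c}\qquad\text{and}\qquad
 \mu(E_{\le p})=D_{\le p}\quad\text{for }p\ge c-1.
\end{equation}
But $E_{<c}\subset\m E$, as every $q_i\ge c$. So $\mu$ induces an
isomorphism $E/\m E\to D/\m D$. It matches the steps of the two
filtrations for $p\ge c-1$, and so both steps vanish for $p\le c-1$.
Thus $D$ has type $\mb t$.

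\textbf{For (2),} work locally. If a homogeneous tuple generates $GD$,
lift it to a tuple $f$ in $D$. Then $D=Af$ by \eqref{se2}(a), and (1)
applies. Conversely, let $D=Af$. By \eqref{strict}, the modules
$A\bar f\subset GD$ agree in each degree $p\ge c-1$. In particular,
$A\bar f$ contains $G_{c-1}D=V_{c-1}$. By hypothesis, it then contains
$V_{<c}$. So $GD=A\bar f$, and (1) applies again.
\end{proof}

\section{Charts on the loci of compressed quotients}

\begin{setup}\label{se4}
Keep the notation of Section~3, and define $\mb H$ and $\mb R$ as in the
introduction. A \emph{frame} on an affine open subscheme $S_0\subset S$
consists of a homogeneous tuple $e$ and a graded direct summand $W$ of
the $\mathcal O_{S_0}$-module $V$, with each $W_p$ free of rank
$\mb b(p)-\mb h(p)$. Fix a frame, and work over $S_0$.

The tuples $f$ with $f_i\in e_i+W_{\le q_i}$ form the affine space
\[
 \prod_i(e_i+W_{q_i})\times\prod_iW_{<q_i}
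 \;\cong\;\bb A^{\mb H}\times\bb A^{\mb R},
\]
and the first projection is $f\mapsto\bar f$. Let
$\Omega\subset\bb A^{\mb H}$ be the locus where $A\bar f+W=V$. Let
$\bb U\subset\HP^{\mb h}$ be the locus of those $U$ such that
$V=U\oplus W$ and the projections of the $e_i$ to $U$ generate $U$ over
$A$. Each of these conditions says that finitely many maps of vector
bundles are surjective. So $\Omega$ and $\bb U$ are open subschemes,
possibly empty.
\end{setup}

\begin{proposition}\label{chart}
The rule $f\mapsto Af$ defines isomorphisms
\[
 \Omega\xrightarrow{\ \sim\ }\bb U\qquad\text{and}\qquad
 \Omega\times\bb A^{\mb R}\xrightarrow{\ \sim\ }G^{-1}\bb U,
\]
and they identify $G$ with the first projection.
\end{proposition}

\begin{proof}
Let $f$ be a $K$-point of $\Omega\times\bb A^{\mb R}$. Then $\bar\mu_p$
maps $E_p$ onto $V_p/W_p$, which has rank $\mb h(p)$. So $f$ is regular.
Hence the surjection $A\bar f\to V/W$ is one between locally free
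modules of equal rank, and so $V=A\bar f\oplus W$. The projection of
$e_i$ to $A\bar f$ is $\bar f_i$. Thus $A\bar f\in\bb U(K)$. And
$G(Af)=A\bar f$ by \eqref{lift}.

Conversely, let $D$ be a $K$-point of $G^{-1}\bb U$. By \eqref{se2}(b),
there is exactly one element $f_i$ in $D\cap(e_i+W_{\le q_i})$. Its
component $\bar f_i$ is the projection of $e_i$ to $GD$. So
$A\bar f=GD$. Hence $\bar f\in\Omega(K)$, and $Af=D$ by \eqref{se2}(a).
If $D$ is graded, then $f=\bar f$ by uniqueness. Thus both maps are
bijective on $K$-points, and plainly they are functorial in $K$.
\end{proof}

\begin{theorem}\label{main}
Assume $\mb t$ is permissible, or just that it has a threshold $c$.

\textup{(1)} Then $\HL\subset\HP^{\mb h,\mb t}\subset\HP^{\mb h}$, and
both inclusions are open embeddings.

\textup{(2)} Let $\bb X$ be $\HL$ or $\HP^{\mb h,\mb t}$. Then $\bb X$
is covered by open subschemes isomorphic to open subschemes of
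$\bb A^{\mb H}_S$, and $G^{-1}\bb X\to\bb X$ is an affine-space bundle
of fiber dimension $\mb R$. Further, $G^{-1}\bb X$ is covered by open
subschemes isomorphic to open subschemes of $\bb A^{\mb H+\mb R}_S$. In
particular, $\bb X$ and $G^{-1}\bb X$ are smooth over $S$.

\textup{(3)} Always $G^{-1}\HP^{\mb h,\mb t}\subset\FP^{\mb h,\mb t}$.
Equality holds if $A\cdot V_{c-1}=V_{<c}$. In particular, it holds if
$A_1V_{p+1}=V_p$ for $p<c-1$, which is the stability hypothesis of
\cite[(10.10)]{KK}.

\textup{(4)} If $S$ is irreducible, then each of $\HL$, $\FL$,
$\HP^{\mb h,\mb t}$ and $G^{-1}\HP^{\mb h,\mb t}$ is irreducible or
empty.
\end{theorem}

\begin{proof}
\textbf{For (1),} let us show that $\HP^{\mb h,\mb t}$ is the union of
the open subschemes $\bb U$ of all frames. Each $\bb U$ lies in
$\HP^{\mb h,\mb t}$ by \eqref{type}(1). Conversely, type $\mb t$ is
preserved by base change, and whether a map factors through an open
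subscheme is tested on points. So it suffices to find a frame for a
given $U\in\HP^{\mb h,\mb t}(K)$ with $K$ a field.

Choose an affine neighborhood $S_0$ of the image of $\Spec K$ on which
$V$ has a homogeneous basis. Some subset of this basis spans a
complement to $U$ over $K$; let $W$ be its span over $S_0$. The
projections to $U$ of the remaining basis vectors form a homogeneous
basis of $U$. So some of these vectors yield a basis of $U/\m U$. There
are $\mb t(q)$ of them in degree $q$; take them as the $e_i$. Then
$(e,W)$ is a frame on $S_0$, and $U\in\bb U(K)$.

Next, by \eqref{mltype}, the type of an I-compressed system is
\[
 p\longmapsto\min\{\mb g(p),\,\mb b(p)\}
   -\min\{\mb g(p)-\mb t(p),\,\mb b(p)\}.
\]
This function is $\mb t$ by \eqref{thr}. So
$\HL\subset\HP^{\mb h,\mb t}$. And $\HL$ meets each chart
$\bb U\cong\Omega$ in an open subscheme by \eqref{crit}.

\textbf{For (2),} apply \eqref{chart}, and restrict to the open
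subschemes $\bb X\cap\bb U$, which cover $\bb X$.

\textbf{For (3),} apply \eqref{type}(2).

\textbf{For (4),} the regular tuples form an open subscheme $Y$ of a
vector bundle over $S$. So $Y$ is irreducible or empty. By \eqref{lift}
and \eqref{type}(1), the rule $f\mapsto Af$ maps $Y$ to
$G^{-1}\HP^{\mb h,\mb t}$, and by \eqref{chart}, it is surjective. So
$G^{-1}\HP^{\mb h,\mb t}$ and its image $\HP^{\mb h,\mb t}$ are
irreducible or empty. Hence so are their open subschemes $\FL$ and
$\HL$.
\end{proof}

\begin{example}\label{jets}
The bundle in \eqref{main}(2) need not admit affine-linear transition
maps. The following example, which is not used elsewhere, is the bundle
of $2$-jets of $\bb P^1$. It is in the spirit of Iarrobino's
noncompressed example \cite{Iar73}.

Over a field $k$, take $A:=k[X]$ and $B:=A^2$. Take
$\mb t(0)=\mb t(3)=1$ and $\mb t(p)=0$ otherwise. Then $\mb t$ is
permissible with $v=1$, and $\mb h=(2,1,1,1)$. The integrity and
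stability hypotheses of \cite[(10.10)]{KK} hold, as $X$ acts injectively
on $A$ and surjectively on the graded dual of $B$. Identify $V$ with
$(A/X^4A)^2$, so that $V_p=X^{3-p}k^2$. Then $\HL=\HP^{\mb h}=\bb P^1$,
and $\FL$ has two charts:
\[
 D=A\cdot(1,\ x_0+x_1X+x_2X^2)+V_0,\qquad
 D=A\cdot(y_0+y_1X+y_2X^2,\ 1)+V_0.
\]
On the overlap, the two polynomials are inverse modulo $X^3$. So
\[
 y_0=x_0^{-1},\qquad y_1=-x_0^{-2}x_1,\qquad
 y_2=-x_0^{-2}x_2+x_0^{-3}x_1^2.
\]

Suppose some trivializations have affine-linear transition maps. Then
$\FL$ is a vector bundle with $\HL$ as zero section. Let $J$ be the
ideal of this section. The functions linear on the fibers give an
$\mathcal O_{\bb P^1}$-linear splitting $\sigma$ of $J\to J/J^2$. So
$\sigma(y_2)=-x_0^{-2}\sigma(x_2)$. Compare the coefficients of
$x_0^{-3}x_1^2$. On the right it is $0$, since $\sigma(x_2)$ is a
polynomial in $x_0,x_1,x_2$. On the left, $\sigma(y_2)$ lies in
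$y_2+(y_1,y_2)^2$. Among the monomials in $(y_1,y_2)^2$, only the
$y_0^jy_1^2=x_0^{-j-4}x_1^2$ with $j\ge0$ produce terms of the form
$x_0^ix_1^2$. So the coefficient is $1$, a contradiction.
\end{example}

\section{Recursively compressed quotients}

\begin{setup}\label{se5}
Keep the notation of Section~3. Assume $A$ is, locally on $S$, a
polynomial ring whose variables have positive weights, and $B$ is a
finite direct sum of shifts of $A$. Both cases of \cite[(8.8)]{KK} are
included.

If $\bar s<s$, define $\mb t'$ by $\mb t'(\bar s):=0$ and
$\mb t'(p):=\mb t(p)$ for $p\ne\bar s$. Let $D$ be multilevel of type
$\mb t$ with Hilbert functions $\mb h_m$, and set
$D':=\Delta^{\bar s+1}D$. Then $D'$ is multilevel with Hilbert functions
$\mb h'_m:=\mb h_{\max\{m,\bar s+1\}}$. So it has type $\mb t'$ by
\eqref{mltype}.

Here are the definitions of \cite[(7.6), (7.9)]{KK}. In them, systems
are taken over all nonempty $S$-schemes, and the conditions on primed
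objects are void if $\bar s=s$.

A set $\{\mb h_m\}$ is \emph{recursively maximal} for $\mb t$ if (i) it
is the set of Hilbert functions of some multilevel system of type
$\mb t$; (ii) the set $\{\mb h'_m\}$ is recursively maximal for
$\mb t'$; and (iii) it bounds termwise the Hilbert functions of every
multilevel $D$ of type $\mb t$ such that $D'$ has Hilbert functions
$\mb h'_m$.

A multilevel $D$ of type $\mb t$ is \emph{recursively compressed} if
$D'$ is recursively compressed for $\mb t'$, and if $D$ has the greatest
rank among the multilevel systems of type $\mb t$ with that property.

In \cite{KK}, the existence of I-compressed systems is quoted from
\cite{Iar84} and \cite{Boij}. For completeness we include a proof. Its
determinant argument is not new; we believe it originates with Fr\"oberg
and Laksov \cite{FL}.
\end{setup}

\begin{proposition}\label{exist}
The map $\HL\to S$ is surjective.
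\end{proposition}

\begin{proof}
We may assume $S=\Spec k$ with $k$ a field. Order the monomials $\alpha$
of $A$ lexicographically. Order the monomials $\beta$ of $B$ first by
summand, then lexicographically. Then $\alpha\beta$ is strictly
increasing in each factor.

Adjoin to $k$ an indeterminate $z_{i,\beta}$ for each $i$ and each
$\beta$ of degree $q_i$. Over the resulting field, define a homogeneous
tuple by $f_i(\beta):=z_{i,\beta}$. The matrix of $\bar\mu_{m,p}$ has
entry $z_{i,\alpha\beta}$ in row $\beta$ and column $(i,\alpha)$. Order
the columns and the indeterminates first by $i$, then by monomial. The
entries then increase strictly along each row and down each column.

So in any square submatrix, the bottom right entry occurs nowhere else.
Its coefficient in the determinant is a minor of size one less. By
induction on the size, every minor is nonzero. Thus $Af$ is I-compressed
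by \eqref{crit}.
\end{proof}

\begin{corollary}\label{rec}
The set $\{\hI_m\}$ is recursively maximal for $\mb t$, and a multilevel
system of type $\mb t$ is recursively compressed iff it is I-compressed.
Thus the locus of recursively compressed quotients is $\HL$; it is
nonempty, and \eqref{main} describes it.
\end{corollary}

\begin{proof}
By \eqref{exist} and \eqref{main}(1), there is an I-compressed system
$D_0$ of type $\mb t$. Let us deduce the first sentence from this fact
alone, by induction on $s-\bar s$. If $\bar s<s$, then the functions
$(\hI_m)'$ are those that \eqref{se3} attaches to $\mb t'$. So $D_0'$ is
I-compressed of type $\mb t'$, and the induction hypothesis applies to
$\mb t'$.

Let $D$ be multilevel of type $\mb t$. Locally $D=Af$ with $f$
homogeneous, and $(\Delta^mD)_p$ is the image of $\bar\mu_{m,p}$. So the
Hilbert functions of $D$ are bounded by the $\hI_m$. As $D_0$ attains
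these bounds, $\{\hI_m\}$ is recursively maximal.

Finally, $\Delta^mD=D$ and $\hI_m=\mb h$ for $m\le\bar s$. So $D$ is
I-compressed iff $D'$ is I-compressed and $D$ has rank $\sum\mb h(p)$.
By induction, the first condition says that $D'$ is recursively
compressed. Among such $D$, the second says that the rank is greatest,
because $\sum\mb h(p)$ is an upper bound, and $D_0$ attains it.
\end{proof}

\end{document}
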